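# The Picard lattice of a compactified homogeneous space with arbitrary smooth stabilizer

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a perfect field $k$ of characteristic exponent $p$ (so $p=1$ in characteristic zero), an algebraic closure $\bar k$, and the Galois group $g$ of $\bar k/k$. A bar denotes extension of scalars to $\bar k$, and $\hat A$ is the group of geometric characters of an algebraic group $A$. Two $g$-lattices are *similar* if they become isomorphic after adding permutation modules. A $g$-lattice $L$ is *flasque* if $\mathrm{Ext}^1_h(L,\mathbb Z)=0$ for all closed subgroups $h\subset g$. Let $X$ be a homogeneous space of a connected linear $k$-group $G$, with geometric stabilizer $\bar H$, and let $X_c$ be a smooth compactification of $X$. The similarity class of $\mathrm{Pic}(\bar X_c)$ is a stable birational invariant of $X$. Its first cohomology group controls $\mathrm{Br}_1(X_c)=\ker[\mathrm{Br}(X_c)\to\mathrm{Br}(\bar X_c)]$.

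In characteristic zero, and for connected $\bar H$, Colliot-Thélène and Kunyavskiĭ [CT/K] proved that $\mathrm{Pic}(\bar X_c)$ is flasque and determined its similarity class. The case of tori is due to Voskresenskiĭ [Vos], and that of groups to Borovoi and Kunyavskiĭ [B/K].

Later work on other stabilizers has dealt with the Brauer group. Borovoi, Demarche and Harari [BDH] treat extensions of a group of multiplicative type by a connected group without characters, with results away from $p$ over finite and global fields. For finite stabilizers there are formulas of Demarche [De], Lucchini Arteche [LA2], Harpaz and Wittenberg [H/W, §3], and Loughran and Santens [L/S]. For $G$ semisimple and simply connected and $X(k)\ne\emptyset$, Lucchini Arteche [LA1] computes the algebraic unramified Brauer group for any stabilizer in characteristic zero, and under tameness assumptions over finite fields.

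*Here we determine the lattice itself, up to similarity, for every smooth stabilizer and in every characteristic. We then find exactly which lattices occur.*

Assume that $\bar H$ is smooth, and let $\pi=\bar H/\bar H^0$. The character group $\hat H$ of $\bar H$ is a $g$-module in a canonical way. A finite group is *cyclic modulo $p$* if it has a normal $p$-subgroup with cyclic quotient. A *sector* is an $\bar H$-conjugacy class of pairs $(I,a)$, where

* $\bar H^0\subset I\subset\bar H$ is a subgroup such that $I/\bar H^0$ is cyclic modulo $p$;
* $a:\hat I\to\mathbb Q/\mathbb Z$ is a homomorphism which is injective on the torsion subgroup of $\hat I$.

The sectors with $na=0$ form a finite $g$-set $\Sigma_n$ (§1). For a sector $s=[I,a]$ and $\chi\in\hat H$, put $\langle s,\chi\rangle=a(\chi|_I)$. Define the $g$-lattice
$$\Lambda_n=\{(\chi,f)\in\hat H\times\mathbb Q^{\Sigma_n}\ :\ f(s)\equiv\langle s,\chi\rangle \bmod \mathbb Z\ \text{ for all } s\in\Sigma_n\}.$$
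Let $\mathrm{Div}_\infty$ be the permutation module of divisors on $\bar X_c$ supported outside $\bar X$. The main result is the following (Theorem 5.1).

**Theorem A.** *Let $X$ be a homogeneous space of a connected linear $k$-group $G$, with smooth geometric stabilizer $\bar H$. Let $X_c$ be a smooth compactification of $X$, and let $m$ be the prime-to-$p$ part of $|\pi|$.*

(i) *For every closed subgroup $h\subset g$, the group $\mathrm{Ext}^1_h(\mathrm{Pic}(\bar X_c),\mathbb Z)$ is killed by $m$. In particular $\mathrm{Pic}(\bar X_c)$ is flasque if $\pi$ is a $p$-group.*

*Suppose now that $G$ is quasi-trivial, which can always be arranged without changing $X$ or $\pi$.*

(ii) *For every multiple $n$ of an explicit integer $n_0$, there is an isomorphism of $g$-modules*
$$\mathrm{Pic}(\bar X_c)\oplus\hat G\oplus\mathbb Z^{\Sigma_n}\ \simeq\ \Lambda_n\oplus\mathrm{Div}_\infty .$$
*Thus $\mathrm{Pic}(\bar X_c)$ is similar to $\Lambda_n$.*

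(iii) *The group $H^1(g,\mathrm{Pic}(\bar X_c))$ is isomorphic to the group of classes $[\xi]\in H^1(g,\hat H)$ such that $\langle s,\xi_\sigma\rangle=0$ whenever $\sigma\in g$ fixes $s\in\Sigma_n$. The cokernel of $\mathrm{Br}(k)\to\mathrm{Br}_1(X_c)$ embeds in this group. It is the whole group if $X(k)\neq\emptyset$ or $H^3(k,\mathbb G_m)=0$.*

In characteristic zero no hypothesis on the stabilizer remains. In positive characteristic the $p$-torsion is included, and resolution of singularities is not needed: the statements about the lattice also hold for the class group of any sufficiently high normal compactification. We call the resulting similarity class *the Picard class of $X$*. Imperfect fields are treated in Remark 5.1.4. Non-reduced stabilizers and transcendental Brauer classes are not treated.

The proof rests on a local result. To a point $x\in X(l((t)))$, where $l$ is a perfect extension of $k$ with absolute Galois group $g_l$, we attach a *residue* $r(x)\in\mathrm{Ext}^1_{g_l}(\hat H,\mathbb Z)$. A sector $s$ fixed by $g_l$ gives a class $\partial s$ in the same group, the boundary of $\langle s,\cdot\rangle:\hat H\to\mathbb Q/\mathbb Z$. The two constructions give the same classes (Theorem 4.2).

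**Theorem B.** *Suppose that $G$ is quasi-trivial. Every residue $r(x)$ equals $\partial s$ for some $s\in\Sigma_{n_0}$ fixed by $g_l$. Conversely, for every sector $s$, the class $\partial s$ is a residue over some field $l$ such that $g_l$ maps onto the stabilizer of $s$ in $g$.*

In §6 we show that Theorem A (i) cannot be improved (Theorems 6.1 and 6.2).

**Theorem C.** (i) *A $g$-lattice $L$ represents the Picard class of a homogeneous space with smooth stabilizer if and only if all the groups $\mathrm{Ext}^1_h(L,\mathbb Z)$ have order prime to $p$. In characteristic zero, every $g$-lattice occurs.*

(ii) *For every finite group $\pi$ and in every characteristic, there are a field $k$ and a space $X$, whose stabilizer has component group $\pi$, for which the exponent in Theorem A (i) is exactly $m$.*

Several ideas come from earlier work. The passage to a field $l$ of cohomological dimension at most one, followed by the theorem of Bruhat and Tits over $l((t))$, is the device suggested by Gabber in [CT/K, §4]. For a finite group $H$ of order prime to $p$, the lattice $\Lambda_n$ is essentially the orbifold Picard group of $BH$ introduced in [L/S], after Darda and Yasuda [D/Y]. Loughran and Santens showed that its $H^1$ gives the algebraic unramified Brauer group, and the word "sector" is taken from that setting. The comparison of two extensions through their fibre product is the method of [CT/San].

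## §1. Recollections and preliminaries

Algebraic groups are linear and smooth, and homogeneous spaces have smooth geometric stabilizers. Orbit maps are therefore smooth, hence open on points with values in a complete valued field. Compactifications are projective. We write $g_F$ for the absolute Galois group of a field $F$, and $g_b$ for the stabilizer of an element $b$ of a $g$-set.

Let $h$ be a profinite group and $M$ a discrete $h$-module, finitely generated over $\mathbb Z$. There is an exact sequence
$$\mathrm{Hom}_h(M,\mathbb Q)\to\mathrm{Hom}_h(M,\mathbb Q/\mathbb Z)\xrightarrow{\ \partial\ }\mathrm{Ext}^1_h(M,\mathbb Z)\to0,$$
where $\partial b$ is the class of the extension $\{(\chi,q)\in M\times\mathbb Q: q\equiv b(\chi)\}$. So $\mathrm{Ext}^1_h(M,\mathbb Z)$ is dual to the torsion subgroup of the group of coinvariants $M_h$. This gives the following facts.

**Lemma 1.1.** *The group $\mathrm{Ext}^1_h(M,\mathbb Z)$ depends only on the image $\Gamma$ of $h$ in $\mathrm{Aut}(M)$. It is zero if $M$ is a permutation module. It is killed by $|M|$ if $M$ is finite, and by $|\Gamma|$ if $M$ is a lattice. An element killed by $n$ has the form $\partial b$ with $nb=0$.* ∎

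Consider an extension of $g$-modules $0\to P\to L\to M\to0$, where $P$ has a finite basis permuted by $g$. For each basis element $b$, push-out along the coordinate form $b^*:P\to\mathbb Z$ gives a class in $\mathrm{Ext}^1_{g_b}(M,\mathbb Z)$. We call these classes the *components* of the extension. A class in $\mathrm{Ext}^1_h(M,\mathbb Z)$ *dies on $L$* if its image in $\mathrm{Ext}^1_h(L,\mathbb Z)$ is zero.

**Lemma 1.2.** (i) *The extension splits if and only if its components vanish, that is, if and only if each $b^*$ extends to a $g_b$-invariant homomorphism $L\to\mathbb Z$.*

(ii) *Let $0\to P'\to L'\to M\to0$ be a second such extension. If the components of the first die on $L'$ and those of the second die on $L$, then $L\oplus P'\simeq L'\oplus P$.*

*Proof.* By Shapiro's lemma, $\mathrm{Ext}^1_g(M,P)=\bigoplus_b\mathrm{Ext}^1_{g_b}(M,\mathbb Z)$, where $b$ runs over representatives of the orbits. This is (i). The module $L\times_ML'$ is an extension of $L'$ by $P$ and of $L$ by $P'$. Under the hypothesis of (ii), both split by (i). ∎

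Each perfect extension $l$ of $k$ comes with an algebraic closure $\bar l\supset\bar k$, hence with a map $g_l\to g$. We call $l$ *admissible* if $\mathrm{cd}(g_l)\le1$ and $l$ has infinite transcendence degree over $k$.

**Lemma 1.3.** *Let $k'/k$ be finite and let $Z$ be a geometrically integral $k'$-variety. There is an admissible field $l\supset k'$ such that $g_l\to g_{k'}$ is onto and $Z(l)\ne\emptyset$.*

*Proof.* Every field has a regular extension which is pseudo-algebraically closed, and such a field has projective absolute Galois group [F/J, 13.4.6 and 11.6.2]. Apply this to $k'(Z)(u_1,u_2,\dots)$ and take the perfect closure. ∎

A connected group $G$ is *quasi-trivial* if $\hat G$ is a permutation module and the derived group of its reductive quotient $G^{\rm red}$ is simply connected. Then $\mathrm{Pic}(\bar G)=0$. For any connected $G$, the group $G^{\rm red}$ has a quasi-trivial central extension by a torus [CT, §3]. Its pull-back to $G$ is a quasi-trivial group acting transitively on $X$. The new stabilizer is an extension of $\bar H$ by a torus, so it is smooth with component group $\pi$. This is the reduction of [CT/K, Lemme 1.5].

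Fix a point $\bar x\in X(\bar k)$ with stabilizer $\bar H$. Let $\mathcal E$ be the stabilizer of $\bar x$ in $G(\bar k)\rtimes g$. It is an extension of $g$ by $\bar H(\bar k)$, and it acts semilinearly on $\bar H$ by conjugation. Hence $\mathcal E$ acts on the pairs $(I,a)$, and $g$ acts on $\hat H$ and on the sectors. The pairing $\langle s,\chi\rangle$ is $g$-invariant. We write $\partial s$ for $\partial\langle s,\cdot\rangle$. Neither $\hat H$ nor the set of sectors changes when $\bar k$ is replaced by a larger algebraically closed field.

There is an exact sequence
$$0\to\mathbb Z^{\Sigma_n}\to\Lambda_n\to\hat H\to0,\tag{1.1}$$
and its components are the classes $\partial s\in\mathrm{Ext}^1_{g_s}(\hat H,\mathbb Z)$.

The quotient $\mathcal W=\mathcal E/\bar H^0(\bar k)$ is a profinite extension of $g$ by $\pi$. Let $w$ be the order of its image in the automorphism group of the character lattice of $\bar H^0$. The integer in Theorem A is
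$$n_0=|\pi|\,w .$$
If $n_0$ divides $n$, then $\Lambda_n$ is torsion-free. Indeed, a nonzero torsion element $\chi\in\hat H$ is nontrivial on some cyclic subgroup of $\pi$, so $\langle s,\chi\rangle\neq0$ for some $s\in\Sigma_n$.

The formula $(\gamma,\sigma)\cdot y\bar H^0=\sigma(y)\gamma^{-1}\bar H^0$ makes $\bar G/\bar H^0\to X$ a Galois pro-étale covering with group $\mathcal W$. Let $\mathcal V\subset\mathcal E$ be the preimage of a closed subgroup of $\mathcal W$ which maps onto $g$. The corresponding finite covering $X_{\mathcal V}\to X$ is a morphism of homogeneous spaces of $G$ over $k$. The stabilizer in $G(\bar k)\rtimes g$ of the base point of $X_{\mathcal V}(\bar k)$ is $\mathcal V$.

We recall three standard facts on linearizations (see [Br]).

**Proposition 1.4.** *The action of $\bar H$ on the fibre at $\bar x$ identifies the $g$-module of classes of $\bar G$-linearized line bundles on $\bar X$ with $\hat H$. The linearizations of the trivial bundle correspond bijectively to the characters of $\bar G$. If $\mathrm{Pic}(\bar G)=0$, every line bundle on $\bar X$ has a linearization.* ∎

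## §2. Galois cohomology of $l((t))$

In this section $l$ is a perfect field of characteristic exponent $p$ with $\mathrm{cd}(g_l)\le1$, and $K=l((t))$. We write $K^{\rm nr}=K\otimes_l\bar l$, and $K^s$ for a separable closure. If $A$ is a commutative normal subgroup of a $K$-group $B$, a cocycle $z$ with values in $B/A$ lifts to $B$ as soon as $H^2(K,{}_zA)=0$ [S2, I.5.6]. Here ${}_zA$ is the twisted group.

**Theorem 2.1** (Bruhat–Tits). *If $G$ is a quasi-trivial $l$-group, then $H^1(K,G)=1$. Moreover $G(K)$ maps onto the group of $K$-points of the largest torus quotient $G^{\rm tor}$.*

*Proof.* For semisimple simply connected groups the vanishing is [B/T, 4.7]. The general case follows from Hilbert's Theorem 90, because the unipotent radical is split. For the second assertion, apply the first to the kernel of $G\to G^{\rm tor}$. ∎

**Lemma 2.2.** *Let $S$ be a $K$-torus. If the inertia group fixes no nonzero element of $\hat S$, then $H^2(K,S)=0$.*

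*Proof.* The finite extensions of $K^{\rm nr}$ have trivial Brauer group. So for any $K$-torus $S'$ we have $H^i(K^{\rm nr},S')=0$ for $i\ge1$ [S1, IX.5 and X.7]. Since $\mathrm{cd}(g_l)\le 1$, it follows that $H^3(K,S')=H^3(g_l,S'(K^{\rm nr}))=0$.

Let $K'/K$ be a finite Galois extension splitting $S$, with inertia group $\Delta_0$ and residue field $l'$. The kernel of the norm $R_{K'/K}S_{K'}\to S$ is a torus. Hence the corestriction $H^2(K',S)\to H^2(K,S)$ is onto. It factors through the $\Delta_0$-coinvariants of
$$H^2(K',S)=Y\otimes\mathrm{Br}(K'),$$
where $Y$ is the cocharacter lattice of $S$. By Witt's theorem [S1, XII.3], $\mathrm{Br}(K')=\mathrm{Hom}(g_{l'},\mathbb Q/\mathbb Z)$. This group is divisible because $\mathrm{cd}(g_{l'})\le1$, and $\Delta_0$ acts trivially on it. As $Y_{\Delta_0}$ is finite, the group of coinvariants $Y_{\Delta_0}\otimes\mathrm{Br}(K')$ is zero. ∎

**Lemma 2.3.** *Let $R$ be a reduced root system spanning a vector space $V$, with Weyl group $W(R)$. Every continuous homomorphism $\rho:g_K\to\mathrm{Aut}(R)/W(R)$ has a lift $g_K\to\mathrm{Aut}(R)$ under which the inertia group fixes no nonzero vector of $V$.*

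*Proof.* The group $g_K$ permutes the irreducible components of $R$, and the orbits can be treated separately. Suppose that there is one orbit, and let $g_{K'}$ be the stabilizer of a component $R_1\subset V_1$. By Shapiro's lemma, a lift for $(K',R_1)$ induces a lift for $(K,R)$, with $V$ induced from $V_1$. If $V_1$ has no nonzero vector fixed by the inertia group of $K'$, then $V$ has none fixed by that of $K$. So it is enough to treat the irreducible components, over finite extensions of $K$.

In type $A_r$ we have $\mathrm{Aut}(R)=\pm W(R)$, so $\rho$ lifts to a character $\varepsilon:g_K\to\{\pm1\}$. If $\varepsilon$ is ramified, it is a suitable lift. If not, multiply it by the homomorphism $g_K\to\mathfrak S_{r+1}=W(R)$ given by the roots of the separable Eisenstein polynomial $Z^{r+1}+tZ+t$. The inertia group is transitive on these roots. This proves the lemma whenever all components have type $A$.

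For any other irreducible $R$, we choose a complement $B$ of $W(R)$ in $\mathrm{Aut}(R)$ and a $B$-stable root system $R'\subset R$, spanning $V$, whose components have type $A$. It need not be closed in $R$.

* In types $B_r,C_r,E_7,E_8,F_4,G_2$, take $B=1$. Let $R'$ consist of an orthogonal basis of roots and their opposites.
* In type $D_r$ with $r$ even, take for $B$ the stabilizer of the standard base, and $R'=\{\pm e_{2i-1}\pm e_{2i}\}$. For $r=4$ these are, up to sign, the three extreme simple roots and the highest root.
* In type $D_r$ with $r$ odd, and in type $E_6$, take $B=\{\pm1\}$. Take $R'$ of type $A_1^{r-3}\times A_3$ and $A_2^3$ respectively.

Lift $\rho$ to $\rho_0:g_K\to B\subset\mathrm{Aut}(R')$, and apply the case already proved to $\rho_0$ modulo $W(R')$. The resulting homomorphism has the form $\sigma\mapsto w_\sigma\rho_0(\sigma)$ with $w_\sigma\in W(R')\subset W(R)$. It is the required lift. ∎

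The next statement is a form of a theorem of Douai [Do]; compare [CT/K, Théorème 4.1]. We give a proof valid in all characteristics, using anisotropic tori as in Kneser's treatment of local fields.

**Proposition 2.4.** *Let $I$ be an $l$-group and $N$ a connected normal $l$-subgroup with $\hat N=0$. Then $H^1(K,I)\to H^1(K,I/N)$ is onto.*

*Proof.* The group $N$ is an extension of a semisimple group by its unipotent radical. Using the derived series of that radical, we may assume that $N$ is either commutative unipotent or semisimple.

In the first case $H^2(K,{}_zN)=0$ for all $z$. Indeed, in characteristic zero $N(K^s)$ is a $\mathbb Q$-vector space. In positive characteristic it is a $p$-primary torsion group, and $\mathrm{cd}_p(g_K)\le1$.

Suppose that $N$ is semisimple. Let $S$ be a maximal $l$-torus of $N$, with root system $R$, and let $I'$ be its normalizer in $I$. By conjugacy of maximal tori, $I'/S$ is an extension of $I/N$ by the Weyl group. The action on $R$ identifies $(I'/S)(K^s)\rtimes g_K$ with the fibre product of $(I/N)(K^s)\rtimes g_K$ and $\mathrm{Aut}(R)$ over $\mathrm{Aut}(R)/W(R)$. By Lemma 2.3, a cocycle with values in $I/N$ therefore lifts to a cocycle $z$ with values in $I'/S$ such that ${}_zS$ satisfies the hypothesis of Lemma 2.2. Then $z$ lifts to $I'\subset I$. ∎

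We also need wildly ramified torsors. The construction is the usual one for embedding problems whose kernel is a $p$-group. If $J$ is cyclic modulo $p$, we write $J_p$ for its Sylow $p$-subgroup, which is normal.

**Lemma 2.5.** *Let $J$ be a finite étale $l$-group which is geometrically cyclic modulo $p$. A cocycle $c:g_K\to J/J_p$ which is surjective on the inertia group lifts to a cocycle $g_K\to J$ which is surjective on the inertia group.*

*Proof.* We may assume $p>1$. Let $\Phi$ be the Frattini subgroup of $J_p$, and put $V=J_p/\Phi$. Both $g_K$ and its tame quotient have $\mathrm{cd}_p\le1$, so their extensions by finite $p$-groups split [S2, I.3.4]. Hence $c$ lifts to a cocycle $z_0$ with values in $J/\Phi$ which is trivial on wild inertia. The module ${}_{z_0}V$ is split by a finite tame Galois extension $K'/K$, with group $\Delta$. Choose a surjection $\mathbb F_p[\Delta]^r\to{}_{z_0}V$.

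Let $\theta$ generate a normal basis of $K'/K$. Put $f_i=\theta^pt^{-N_i}$, where $0\ll N_1\ll\dots\ll N_r$ are prime to $p$. By Shapiro's lemma there is a cocycle $u:g_K\to\mathbb F_p[\Delta]^r$ whose coordinates on $g_{K'}$ are the Artin–Schreier characters of the elements $\delta(f_i)$, $\delta\in\Delta$.

A nontrivial $\mathbb F_p$-linear combination of these elements has the form $\sum\theta_i^pt^{-N_i}$, where the $\theta_i$ lie in the finite set $\mathbb F_p[\Delta]\theta$ and are not all zero. Its valuation in $K'$ is that of its last nonzero term, so it is negative and prime to $p$. The associated character is thus wildly ramified. It follows that $u$ maps wild inertia onto $\mathbb F_p[\Delta]^r$.

Let $\bar u$ be the image of $u$ in ${}_{z_0}V$. The cocycle $\bar uz_0$ lifts $c$ and maps wild inertia onto $V$. Lift it to $J$. The image of wild inertia is then a subgroup of $J_p$ mapping onto $J_p/\Phi$, so it equals $J_p$. ∎

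## §3. Residues

Let $l$ be a perfect extension of $k$, let $K=l((t))$, and let $O^{\rm nr}$ be the valuation ring of $K^{\rm nr}$. Take $x\in X(K)$. Consider the pairs $(\mathcal M,L)$, where $\mathcal M$ is a linearized line bundle on $X_{\bar l}$ and $L$ is an $O^{\rm nr}$-lattice in the $K^{\rm nr}$-line $x^*\mathcal M$. Their isomorphism classes form a discrete $g_l$-module $E_x$ under tensor product.

Since $X$ is homogeneous, the automorphisms of a linearized line bundle are the constants $\bar l^{\times}$. These preserve every lattice. So there is an exact sequence
$$0\to\mathbb Z\to E_x\to\hat H\to0,$$
in which $j\in\mathbb Z$ maps to $(\mathcal O,t^jO^{\rm nr})$. Its class is the *residue*
$$r(x)\in\mathrm{Ext}^1_{g_l}(\hat H,\mathbb Z).$$
By Lemma 1.1 we may replace $g_l$ here by its image in $g$.

**Lemma 3.1.** (i) *For $\gamma\in G(K)$ we have $r(\gamma x)=r(x)$.*

(ii) *Let $f:Y\to X_l$ be a morphism of homogeneous spaces of $G_l$, let $I$ be the geometric stabilizer of $Y$, and let $y\in Y(K)$. Then $r(f(y))$ is the pull-back of $r(y)$ along the restriction map $\hat H\to\hat I$.*

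*Proof.* In (i), the linearizations give isomorphisms $x^*\mathcal M\simeq(\gamma x)^*\mathcal M$, hence an isomorphism of extensions $E_x\simeq E_{\gamma x}$. In (ii), use the morphism of extensions $(\mathcal M,L)\mapsto(f^*\mathcal M,L)$. ∎

Let $I\subset G_l$ be an $l$-subgroup, and let $I^{\rm mult}$ be its quotient of multiplicative type with character module $\hat I$. This quotient is smooth. Let $a:\hat I\to\frac1n\mathbb Z/\mathbb Z$ be a $g_l$-invariant homomorphism. The lines $K^{\rm nr}t^{a(\chi)}\subset K^{\rm nr}(t^{1/n})$ form a graded algebra
$$\bigoplus_{\chi\in\hat I}K^{\rm nr}t^{a(\chi)} .$$
The group $g_l$ acts on it semilinearly, fixing $t^{1/n}$ and permuting the degrees. By descent we get a torsor $\tau_a$ over $K$ under $I^{\rm mult}$. We fix the sign of the action so that the line associated with $\tau_a$ and $\chi$ is $K^{\rm nr}t^{a(\chi)}$.

**Proposition 3.2.** *Let $y\in(G_l/I)(K)$. If the fibre of $G_l\to G_l/I$ at $y$ induces the torsor $\tau_a$ under $I^{\rm mult}$, then $r(y)=\partial a$.*

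*Proof.* The fibre at $y$ of the linearized bundle of class $\chi$ is the line associated with $\tau_a$ and $\chi$. This identification is compatible with tensor products and with $g_l$. The lattices in this line are the $t^qO^{\rm nr}$ with $q\equiv a(\chi)$ modulo $\mathbb Z$. Hence $E_y=\{(\chi,q):q\equiv a(\chi)\}$. ∎

## §4. Theorem B

**Proposition 4.1.** *Let $l$ be admissible, and let $I$ and $a$ be as at the end of §3. Assume that $J=I/I^0$ is geometrically cyclic modulo $p$ and that $a$ is injective on $\hat J$, the torsion subgroup of $\hat I$. Then $\tau_a$ is induced by a torsor under $I$ over $K$.*

*Proof.* Let $T$ be the largest torus quotient of $I^0$. The kernel of $I^0\to T$ is connected, normal in $I$, and has no nontrivial character. By Proposition 2.4 we may divide by it, and so assume $I^0=T$.

We have $H^2(J(\bar l),\bar l^{\times})=0$, because the Sylow subgroups for primes other than $p$ are cyclic and $\bar l^\times$ is uniquely $p$-divisible. So every $J$-invariant character of $T$ extends to $I$, and the sequence
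$$0\to\hat J\to\hat I\to\hat T^J\to0$$
is exact. Let $S\subset T$ be the subtorus with $\hat S=\hat T/\hat T^J$. It is normal in $I$, and $\hat S^J=0$. The group $I^{\rm mult}$ is an extension of $J/J_p$ by $T/S$. Consequently
$$I/S\ \simeq\ I^{\rm mult}\times_{J/J_p}J .$$

Choose a cocycle for $\tau_a$, and let $c$ be its image in $J/J_p$. Since $a$ is injective on $\hat J$, the algebra of the torsor defined by $c$ becomes over $K^{\rm nr}$ the field $K^{\rm nr}(t^{1/e})$, where $e=|\hat J|$. So $c$ is surjective on inertia. Lemma 2.5 lifts it to a cocycle with values in $J$ which is surjective on inertia.

Together with the cocycle of $\tau_a$, this gives a cocycle $z$ with values in $I/S$. The inertia group acts on the characters of ${}_zS$ through the whole of $J$, so it fixes no nonzero character. By Lemma 2.2, $H^2(K,{}_zS)=0$. Hence $z$ lifts to $I$. ∎

**Theorem 4.2** (Theorem B). *Let $X$ be a homogeneous space of a quasi-trivial $k$-group $G$.*

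(i) *Let $l/k$ be a perfect extension and $x\in X(l((t)))$. There is a sector $s\in\Sigma_{n_0}$, fixed by $g_l$, such that $r(x)=\partial s$.*

(ii) *For every sector $s$ there are an admissible field $l$, such that $g_l$ has image $g_s$ in $g$, and a point $x\in X(l((t)))$ with $r(x)=\partial s$.*

*Proof.* (i) We may replace $k$ by $l$, since this replaces $w$ by one of its divisors. Put $K=l((t))$. A lift of $x$ to a $K^s$-point of $\bar G/\bar H^0$ defines a continuous homomorphism $\rho:g_K\to\mathcal W$ above $g_K\to g_l$. Let $\mathcal V\subset\mathcal E$ be the preimage of $\rho(g_K)$. Then $x$ lifts to a point $y\in X_{\mathcal V}(K)$.

Let $I$ be the geometric stabilizer of $X_{\mathcal V}$. Its component group $J=\rho(g_K)\cap\pi$ is the image of the inertia group, so it is cyclic modulo $p$. The $g_l$-module $\hat I$ is an extension, by the finite module $\hat J$, of a sublattice of the character lattice of $\bar H^0$. On that sublattice $g_l$ acts through a group of order dividing $w$.

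By Lemma 1.1, $r(y)$ is killed by $n_0$. Hence $r(y)=\partial a$ for an invariant homomorphism $a:\hat I\to\mathbb Q/\mathbb Z$ with $n_0a=0$.

We check that $a$ is injective on $\hat J$. Let $\chi\in\hat J$ have order $e$, which is prime to $p$. Let $\mathcal M$ be the corresponding linearized bundle. An invariant trivialization of $\mathcal M^{\otimes e}$ defines a $\mu_e$-torsor, namely the covering $\bar G/\ker\chi\to\bar G/I$. Its fibre at $y$ is the spectrum of a field over $K^{\rm nr}$, because inertia maps onto $J$.

Suppose that $a(\chi)=0$. Then $\chi$ lifts to an element $(\mathcal M,L)$ of $E_y$ killed by $e$. This means that the trivialization generates $L^{\otimes e}$. The $\mu_e$-torsor at $y$ is therefore given by the $e$-th root of a unit of $O^{\rm nr}$, and is trivial over $K^{\rm nr}$. So $e=1$.

Thus $(I,a)$ defines a sector $s\in\Sigma_{n_0}$. The pair is fixed by $\mathcal V$, so $s$ is fixed by $g_l$. Lemma 3.1 (ii) gives $r(x)=\partial s$.

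(ii) After a finite extension of $k$ we may assume $g=g_s$. Let $(I_0,a_0)$ represent $s$, and let $\mathcal V\subset\mathcal E$ be its stabilizer. It maps onto $g$. By Lemma 1.3, choose an admissible $l$, with $g_l\to g$ onto, such that $X_{\mathcal V}(l)\ne\emptyset$.

As a set with an action of $G(\bar l)\rtimes g_l$, the set $X_{\mathcal V}(\bar l)$ is the orbit of the triple $(\bar x,I_0,a_0)$. An $l$-point is therefore a $G(\bar l)$-conjugate $(x_0,I,a)$ of this triple which is fixed by $g_l$. In other words, $x_0\in X(l)$, the group $I$ is an $l$-subgroup of the stabilizer of $x_0$, and $a$ is $g_l$-invariant.

By Proposition 4.1, $\tau_a$ comes from a torsor under $I$ over $K=l((t))$. Since $H^1(K,G)=1$ by Theorem 2.1, this torsor is the fibre of $G_l\to G_l/I$ at a $K$-point $y$. Let $x$ be the image of $y$ under the map $G_l/I\to X_l$ defined by $x_0$. Proposition 3.2 and Lemma 3.1 (ii) give $r(x)=\partial s$. ∎

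## §5. Theorem A

For a normal compactification $X_c$ of $X$, let $U$ be its smooth locus. The divisor class group $\mathrm{Cl}(\bar X_c)$ equals $\mathrm{Pic}(\bar U)$, and the units of $\bar U$ are constant.

**Theorem 5.1** (Theorem A). *Let $X$ be a homogeneous space of a quasi-trivial $k$-group $G$. There is a normal compactification $X_0$ of $X$ with the following property. Let $X_c$ be either any smooth compactification of $X$ or a normal compactification dominating $X_0$. Put $C=\mathrm{Cl}(\bar X_c)$, and let $n$ be a multiple of $n_0$. Then:*

(i) *For every closed subgroup $h\subset g$, the group $\mathrm{Ext}^1_h(C,\mathbb Z)$ is killed by $m$.*

(ii) *$C\oplus\hat G\oplus\mathbb Z^{\Sigma_n}\simeq\Lambda_n\oplus\mathrm{Div}_\infty$.*

(iii) *The group $H^1(g,C)$ is isomorphic to the group of $[\xi]\in H^1(g,\hat H)$ such that $\langle s,\xi_\sigma\rangle=0$ for all $s\in\Sigma_n$ and $\sigma\in g_s$. If $X_c$ is smooth, the cokernel of $\mathrm{Br}(k)\to\mathrm{Br}_1(X_c)$ embeds in this group, with equality if $X(k)\ne\emptyset$ or $H^3(k,\mathbb G_m)=0$.*

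(iv) *The group $\mathrm{Ext}^1_h(C,\mathbb Z)$ is dual to the group of torsion elements $\chi\in\hat H_h$ such that $\sum_{s\in O}\langle s,\chi\rangle=0$ for every $h$-orbit $O\subset\Sigma_n$.*

By the reduction in §1, assertion (i) then holds for every connected $G$. Assertion (iv) gives a necessary and sufficient condition for $C$ to be flasque.

Call a point of $X(l((t)))$ *integral* if it extends to a morphism $\mathrm{Spec}\,l[[t]]\to U$. If $X_c$ is smooth, all points are integral. The following lemma is needed only for singular $X_c$.

**Lemma 5.1.1.** *Let $l$ be admissible, $K=l((t))$, and let $\mathcal U\subset X(K)$ be nonempty and open. There are a point $x\in\mathcal U$ and a normal compactification $X_0$ such that $x$ is integral for every normal compactification dominating $X_0$.*

*Proof.* Let $d=\dim X$. Near a point of $\mathcal U$, choose an étale $k$-morphism from an open subset of $X$ to $\mathbb A^d$. The image of $\mathcal U$ contains a nonempty open subset of $K^d$, hence a point with coordinates in $l[t,t^{-1}]$. Add to these coordinates terms $u_it^N$, with $N$ large and with $u_1,\dots,u_d\in l$ algebraically independent over the field generated over $k$ by the coefficients.

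We obtain a point $x\in\mathcal U$ which defines an embedding $k(X)\subset K$. Its image lies in a finite extension $F\subset K$ of $l_0(t)$, where $l_0\subset l$ is finitely generated over $k$. The residue field of the $t$-adic valuation on $F$ has transcendence degree $\mathrm{trdeg}(F/k)-1$ over $k$. So the residue field of the induced valuation $v$ on $k(X)$ has transcendence degree at least $d-1$. That is, $v$ is trivial or divisorial.

If $v$ has a centre in $X$, any $X_0$ will do. Otherwise, start from any compactification and repeatedly blow up the centre of $v$, which lies outside $X$. By Zariski's lemma [K/M, Lemma 2.45], after finitely many steps the local ring at the centre is the valuation ring of $v$. Let $X_0$ be the normalization of the result. On any normal compactification dominating $X_0$, the centre of $v$ is a point of codimension one, so it lies in the smooth locus. ∎

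*Proof of Theorem 5.1.* We first choose finitely many open sets of points.

For each $s\in\Sigma_{n_0}$, take a field $l$ and a point $x$ as in Theorem 4.2 (ii). Let $\mathcal U_s$ be the orbit of $x$ under $G(l((t)))$. It is open, and all its points have residue $\partial s$ by Lemma 3.1.

Fix a basis of $\hat G$ permuted by $g$. For each element $\lambda$ of this basis, take an admissible $l$ such that $g_l$ has image $g_\lambda$, together with a point $x_0\in X(l)$. Put $K=l((t))$. The coordinate form $\lambda^*$ is a cocharacter of $G^{\rm tor}$ defined over $l$. By Theorem 2.1, the open set
$$\Omega_\lambda=\{\gamma\in G(K)\ :\ \mathrm{ord}_t\,\psi(\gamma)=\lambda^*(\psi)\ \text{ for all }\psi\in\hat G\}$$
is nonempty. Put $\mathcal U_\lambda=\Omega_\lambda x_0$.

Finitely many normal compactifications are dominated by a common one. So Lemma 5.1.1 gives an $X_0$ such that, for $X_c$ as in the statement, every $\mathcal U_s$ and every $\mathcal U_\lambda$ contains an integral point.

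Let $\Pi$ be the $g$-module of isomorphism classes of line bundles on $\bar U$ equipped with a $\bar G$-linearization over $\bar X$. There are exact sequences
$$0\to\mathrm{Div}_\infty\to\Pi\to\hat H\to0,\tag{5.1}$$
$$0\to\hat G\to\Pi\to C\to0.\tag{5.2}$$
In (5.1), a divisor $D$ maps to $\mathcal O(-D)$ with the trivial linearization. This sequence is exact because line bundles on $\bar X$ extend to $\bar U$, and because an invariant trivialization over $\bar X$ is unique up to a constant. The exactness of (5.2) follows from Proposition 1.4.

*The sequence (5.2) splits.* Given $\lambda$, choose $\gamma\in\Omega_\lambda$ such that $\gamma x_0$ is integral. For $\mathcal L\in\Pi$, the fibres of $\mathcal L$ at the $K^{\rm nr}$-points $x_0$ and $\gamma x_0$ contain lattices $L_0$ and $L_1$, given by the extensions of these points to $O^{\rm nr}$. The linearization gives an isomorphism between the two fibres. Define $\varphi(\mathcal L)\in\mathbb Z$ by
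$$\gamma\cdot L_0=t^{\varphi(\mathcal L)}L_1 .$$
Then $\varphi:\Pi\to\mathbb Z$ is a $g_\lambda$-invariant homomorphism. For $\psi\in\hat G$ we have $\varphi(\psi)=\mathrm{ord}_t\,\psi(\gamma)=\lambda^*(\psi)$. By Lemma 1.2 (i),
$$\Pi\simeq C\oplus\hat G.\tag{5.3}$$

We now compare (5.1) with (1.1). Let $x$ be an integral point, with extension $\tilde x:\mathrm{Spec}\,O^{\rm nr}\to\bar U$. The map
$$\Pi\to E_x,\qquad\mathcal L\mapsto(\mathcal L|_{\bar X},\ \tilde x^*\mathcal L)$$
is $g_l$-equivariant and induces the identity on $\hat H$. On $\mathrm{Div}_\infty$ it is the form $D\mapsto\mathrm{ord}_t(\tilde x^*D)$. Hence $r(x)$ is the push-out of (5.1) along this form. In particular $r(x)$ dies on $\Pi$.

*The components of (1.1) die on $\Pi$.* For $s\in\Sigma_{n_0}$, the class $\partial s$ is the residue of an integral point of $\mathcal U_s$, so it dies on $\Pi$. For any other sector $s$, parts (ii) and (i) of Theorem 4.2 give a sector $s'\in\Sigma_{n_0}$, fixed by $g_s$, with $\partial s=\partial s'$ in $\mathrm{Ext}^1_{g_s}(\hat H,\mathbb Z)$. So $\partial s$ also dies on $\Pi$.

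*The components of (5.1) die on $\Lambda_n$.* Let $D$ be a prime divisor of $\bar U$ outside $\bar X$, and let $\kappa$ be the function field of its image in $U$. Since $k$ is perfect, the completed local ring of $U$ along this image is $k$-isomorphic to $\kappa[[t]]$. Let $l$ be the perfect closure of $\kappa$, and take $\bar l\supset\bar k(D)$. The image of $g_l$ in $g$ is $g_D$.

We obtain an integral point $x\in X(l((t)))$ such that $\tilde x$ meets $D$ with multiplicity one and meets no other boundary divisor. So the component of (5.1) at $D$ is $r(x)$. By Theorem 4.2 (i), it equals $\partial s$ for some $s\in\Sigma_{n_0}\subset\Sigma_n$ fixed by $g_D$. This class dies on $\Lambda_n$, because $(\chi,f)\mapsto f(s)$ is a $g_D$-invariant lift of $\langle s,\cdot\rangle$ to $\mathbb Q$.

Lemma 1.2 (ii) now gives $\Pi\oplus\mathbb Z^{\Sigma_n}\simeq\Lambda_n\oplus\mathrm{Div}_\infty$. With (5.3), this proves (ii). In the other assertions we may therefore replace $C$ by $\Lambda_n$.

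By (1.1), $H^1(g,\Lambda_n)$ is the kernel of
$$H^1(g,\hat H)\to H^2(g,\mathbb Z^{\Sigma_n})=\bigoplus_{s}\mathrm{Hom}(g_s,\mathbb Q/\mathbb Z),$$
where $s$ runs over representatives of the orbits. This map sends $[\xi]$ to the characters $\sigma\mapsto\langle s,\xi_\sigma\rangle$. For smooth $X_c$, the statement on the Brauer group follows from the exact sequence
$$\mathrm{Br}(k)\to\mathrm{Br}_1(X_c)\to H^1(g,C)\to H^3(k,\mathbb G_m),$$
whose last map vanishes if $X(k)\ne\emptyset$. This proves (iii).

Again by (1.1), $\mathrm{Ext}^1_h(\Lambda_n,\mathbb Z)$ is the cokernel of $\mathrm{Hom}_h(\mathbb Z^{\Sigma_n},\mathbb Z)\to\mathrm{Ext}^1_h(\hat H,\mathbb Z)$. The image of this map is generated by the classes $\partial\big(\sum_{s\in O}\langle s,\cdot\rangle\big)$. Duality gives (iv).

For (i), we are free to choose $n$ so that it also kills the torsion of $\hat H_h$. Let $I\subset\bar H$ be the preimage of a Sylow $p$-subgroup of $\pi$. It has index $m$, and $\hat I$ is torsion-free. By conjugacy of Sylow subgroups, the normalizer of $I$ in $\mathcal E$ maps onto $g$. The transfer
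$$\mathrm{Ver}:\hat I\to\hat H,\qquad\psi\mapsto\det(\mathrm{Ind}\,\psi)\cdot\det(\mathrm{Ind}\,1)^{-1},$$
is a homomorphism. It is equivariant under this normalizer, and $\mathrm{Ver}(\chi|_I)=m\chi$.

Let $b:\hat H\to\frac1n\mathbb Z/\mathbb Z$ be $h$-invariant. Then $(I,b\circ\mathrm{Ver})$ defines a sector $s\in\Sigma_n$ fixed by $h$, and $\langle s,\cdot\rangle=mb$. Thus an element $\chi$ as in (iv) satisfies $b(m\chi)=0$ for all such $b$. It follows that $m\chi=0$, which proves (i). ∎

*Remark 5.1.2.* Suppose that $\bar H$ is an extension of a group of multiplicative type by a connected group without nontrivial characters. Given $b:\hat H\to\mathbb Q/\mathbb Z$, let $I$ be the common kernel of the torsion characters killed by $b$. Then $\hat I$ is a quotient of $\hat H$ through which $b$ factors, and we get a canonical sector $s$ with $\langle s,\cdot\rangle=b$. By (iv), $C$ is flasque. The group in (iii) becomes the group $\text{Ш}^1_\omega(k,\hat H)$ of classes which vanish on all procyclic subgroups. For connected $\bar H$ in characteristic zero, this recovers [CT/K, Théorème 5.1].

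*Remark 5.1.3.* If $\bar H$ is finite of order prime to $p$, the sectors are the conjugacy classes of embeddings $\mu_e\to\bar H$, for varying $e$. So the orbifold Picard group of [L/S], which $\Lambda_n$ generalizes, is similar to the geometric Picard group of any smooth compactification of $\mathrm{SL}_N/H$.

*Remark 5.1.4.* Let $k$ be imperfect, with separable closure $k^s$. Assume that $G$, $\bar H$ and $X_c$ are smooth. Since $\bar G$ is rational and $\bar G\to\bar X$ is smooth, $\bar X_c$ is separably unirational. Hence $H^1(X_c,\mathcal O)=0$ by [Go]. The Picard scheme of $X_c$ is then étale, and $\mathrm{Pic}(X_c\times_kk^s)=\mathrm{Pic}(\bar X_c)$. Therefore Theorem A, applied over the perfect closure of $k$, holds over $k$ as well, with $\mathrm{Br}_1$ defined by means of $k^s$.

## §6. The lattices that occur

The Picard class of $X$ is the similarity class of the lattice $C$ of Theorem 5.1. In the examples below, $X=\mathrm{SL}_N/H$ for some embedding of a $k$-group $H$ in $\mathrm{SL}_N$. Then $\mathcal E=H(\bar k)\rtimes g$.

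**Theorem 6.1.** *Let $L$ be a $g$-lattice. The following are equivalent.*

(a) *$L$ represents the Picard class of a homogeneous space of a connected linear $k$-group, with smooth stabilizer.*

(b) *For every closed subgroup $h\subset g$, the group $\mathrm{Ext}^1_h(L,\mathbb Z)$ has order prime to $p$.*

(c) *$L$ represents the Picard class of $\mathrm{SL}_N/(T\rtimes\pi)$, for a $k$-torus $T$ and a constant finite group $\pi$.*

*Proof.* Clearly (c) implies (a), and (a) implies (b) by Theorem 5.1 (i). Assume (b). Let $\Gamma$ be a finite quotient of $g$ through which $g$ acts on $L$. Let $d=|\Gamma|$, and let $e$ be the prime-to-$p$ part of $d$.

Choose a nonabelian simple alternating group $A$ of order divisible by $d$. Put $\pi=A^r$ with $r=|A|^{d+1}+1$. If a subgroup $B_1\subset\pi$ is generated by $d+1$ elements, two of the $r$ projections agree on it. Hence $d$ divides $[\pi:B_1]$.

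Let $\Omega$ be the disjoint union of the sets $\pi/B$, for all subgroups $B$ of index divisible by $e$. Put $M=\mathbb Z[\Omega]/\mathbb Z[\Omega]^\pi$. This is a $\pi$-lattice with $M^\pi=0$. The augmentation induces an invariant map $\varepsilon:M\to\mathbb Z/e$.

Let $F=L\otimes\mathbb Z[\Gamma]$, a free $\mathbb Z[\Gamma]$-module. Define $i:L\to F$ by $i(x)=x\otimes\sum_{\gamma\in\Gamma}\gamma$, and let $j:F\to L$ be given by the augmentation. Then $ji=d$, and $Q=F/i(L)$ is a lattice. The map $j$ induces $\bar j:Q\to L/eL$. Put
$$\hat T=\{(x,y)\in L\oplus(Q\otimes M)\ :\ x\equiv(\bar j\otimes\varepsilon)(y)\bmod eL\}.$$
The group $\Gamma$ acts through $L$ and $Q$, and $\pi$ acts through $M$. These actions commute, so they define a $k$-torus $T$ and a $k$-group $H=T\rtimes\pi$. Since $\pi$ is perfect,
$$\hat H=\hat T^\pi=eL\oplus0.$$
We identify $L$ with $\hat H$ by $x\mapsto(ex,0)$.

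We show that every component $\partial s$ of (1.1) vanishes. Let $s=[T\rtimes J,a]$, and let $\Delta$ be the image of $g_s$ in $\Gamma$. We regard $\hat T^J$ as the group of characters of $T\rtimes J$ which are trivial on $J$. For each $\delta\in\Delta$ there is an element $u_\delta\in\pi$, normalizing $J$, such that $(u_\delta,\delta)$ fixes the restriction of $a$ to $\hat T^J$.

Let $B$ be generated by $J$ and the $u_\delta$. Then $J_p$ is normal in $B$, and $B=J_pB_1$ for a subgroup $B_1$ generated by at most $d+1$ elements. So $e$ divides $[\pi:B]$, and $B$ fixes a point $\omega\in\Omega$. Define a $\Gamma$-equivariant map
$$\phi:F\to\hat T^B\subset\hat T^J,\qquad f\mapsto(j(f),\ \bar f\otimes\omega),$$
where $\bar f$ is the class of $f$ in $Q$.

The $u_\delta$ act trivially on $\hat T^B$, so $a\phi$ is $\Delta$-invariant. Since $F$ is a permutation module, $\partial(a\phi)=0$. Hence $\partial(a\phi i)=0$. But $\phi i(x)=(dx,0)$, so
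$$a\phi i=(d/e)\,\langle s,\cdot\rangle .$$
As $d/e$ is a power of $p$, hypothesis (b) gives $\partial s=0$.

By Lemma 1.2 (i), $\Lambda_n\simeq L\oplus\mathbb Z^{\Sigma_n}$. Theorem 5.1 (ii) gives (c). ∎

For the last result, let $k$ be a perfect field with $g\simeq\hat{\mathbb Z}$ which contains an algebraically closed field $k_0$. Examples are $\mathbb C((u))$ and, in positive characteristic, a nonprincipal ultraproduct of the fields $\mathbb F_{p^{j!}}$.

**Theorem 6.2.** *Let $\pi$ be any finite group, and let $m$ be the prime-to-$p$ part of its order. There is a $k$-group $H$, an extension of the constant group $\pi$ by a torus, such that for $X=\mathrm{SL}_N/H$ the groups $\mathrm{Ext}^1_g(C,\mathbb Z)$ and $H^1(g,C)$ both have exponent $m$.*

*Proof.* For $g=\hat{\mathbb Z}$, the group $H^1(g,C)$ is the torsion subgroup of $C_g$, so it is dual to $\mathrm{Ext}^1_g(C,\mathbb Z)$. By Theorem 5.1 (i), it suffices to find an element of order $m$ in $H^1(g,C)$. Put $\Theta=\pi\times\mathbb Z/m$. We first construct groups over $k_0$.

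For a prime $\ell\ne p$, let $E_\ell$ be a noncommutative central extension of $(\mathbb Z/\ell)^2$ by $\mathbb G_m$. Consider a subgroup $B\subset\Theta$ and a surjection $B\to(\mathbb Z/\ell)^2$. Pull back $E_\ell$ to $B$. By Shapiro's lemma for $H^2(B,k_0^\times)$, there is an extension of $\Theta$ by a torus in which the preimage of $B$ maps onto $E_\ell$, compatibly with $B\to(\mathbb Z/\ell)^2$. Let $E$ be the fibre product over $\Theta$ of these extensions, for all such $\ell$, $B$ and surjections.

Let $\Omega$ be the disjoint union of the sets $\Theta/B$, for all subgroups $B$ of index divisible by $m$. Let $\omega_0\in\Omega$ be the base point of $\Theta/\pi$. Let $S$ be the torus with $\hat S=\ker[\mathbb Z[\Omega]\to\mathbb Z]$. Then $H^1(\Theta,\hat S)$ is cyclic of order $m$, generated by the cocycle $\theta\mapsto\theta\omega_0-\omega_0$.

Let $H_0$ be the preimage of $\pi$ in $S\rtimes E$. Every component of $E$ contains a point of finite order. Choose such a point $y\in E(k_0)$ above a generator of the factor $\mathbb Z/m$. Let $H$ be the twist of $H_0\times_{k_0}k$ by the homomorphism which sends a topological generator $\sigma$ of $g$ to conjugation by $y$. Then $(u,\sigma^j)\in\mathcal E$ acts on characters and on pairs $(I,a)$ as conjugation by $uy^j$.

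The $g$-module $\hat S^\pi$ is a direct summand of $\hat H$. By inflation from $\mathbb Z/m$ to $\Theta$, the cocycle
$$\xi_{\sigma^j}=y^j\omega_0-\omega_0\in\hat S^\pi$$
defines a class of order $m$ in $H^1(g,\hat H)$. We check the condition of Theorem 5.1 (iii).

Let $s=[I,a]$ be fixed by $\tau\in g$, and let $J=I/I^0$. Since $S\subset I$, there is an element $z\in E(\bar k)$ which fixes $(I,a)$ and whose image $\theta\in\Theta$ satisfies $\xi_\tau=\theta\omega_0-\omega_0$. Put $B=\langle J,\theta\rangle$. As $a$ is injective on $\hat J$, the element $\theta$ acts trivially on $\hat J$. So $B/J_p$ is abelian.

Suppose that $B$ has a quotient $(\mathbb Z/\ell)^2$ with $\ell\ne p$. The images of $J$ and $\langle\theta\rangle$ in it are two distinct lines. The image of $I$ in $E_\ell$ is the preimage of the first line, a diagonalizable group. Choose a character of this group which is the identity on $\mathbb G_m$, and let $\chi\in\hat I$ be its pull-back. Since $E_\ell$ is not commutative, $z\chi-\chi$ is a nonzero character of finite order. It is killed by $a$, which is a contradiction.

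So the prime-to-$p$ part of $B/J_p$ is cyclic. Its order divides $m$, because the exponent of $\Theta$ divides $|\pi|$. The prime-to-$p$ part of $|\Theta|$ is $m^2$, hence $m$ divides $[\Theta:B]$. Thus $B$ fixes a point $\omega\in\Omega$.

The element $\eta=\omega_0-\omega$ lies in $\hat S^J\subset\hat I$, and $\xi_\tau|_I=z\eta-\eta$. Therefore $\langle s,\xi_\tau\rangle=0$, and the class of $\xi$ lies in $H^1(g,C)$. ∎

*Remark 6.2.1.* Particular disconnected stabilizers for which the formula by $\text{Ш}^1_\omega$ fails were found in [De] and [BDH, Prop. 8.4]. In Theorem 6.2 the group $g$ is procyclic, so $\text{Ш}^1_\omega$ vanishes. Thus in characteristic zero, for every nontrivial finite group $\pi$, all three conclusions of Théorème A of [CT/K] fail for some stabilizer with component group $\pi$.
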